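\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\R^d}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\tgo}{t\downarrow 0}
\newcommand{\fp}{\operatorname{f.p.}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bp}{\mathbf{p}}

\begin{document}

\title[Complete trace asymptotics]{Complete trace asymptotics for fractional Schr\"odinger operators with Sobolev potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

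\begin{abstract}
We expand the heat trace of $(-\Delta)^{\alpha/2}+V$ on $\Rd$ to every order, for all $d\geq1$ and $0<\alpha<2$, with formulas for all the coefficients. A bounded integrable potential needs only finitely many derivatives in $L^2$ for each order, and a converse shows that this regularity is sharp. The result extends a theorem of Acu\~na Valverde, which treats Schwartz potentials up to an order limited by the dimension. It also answers his question whether that limitation can be dropped: his formula fails at relative order $t^{4+d/\alpha}$ for every $V\neq0$, because a non-local or logarithmic term appears there. We determine all pairs $(d,\alpha)$ for which logarithms occur.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

The behavior of the heat trace of a Schr\"odinger operator for small times produces a sequence of spectral invariants of the potential. These are a basic tool in scattering theory and in inverse spectral problems. For $-\Delta+V$ on $\Rd$, van den Berg \cite{vdB} found the first two invariants for H\"older potentials, and Ba\~nuelos and S\'a Barreto \cite{BS} found all of them for $V$ in the Schwartz class $\calS(\Rd)$. Smith and Zworski \cite{SZ} proved that a bounded potential with compact support has an expansion to relative order $t^{m+2}$ exactly when it lies in the Sobolev space $H^m$; see \cite{Sm} for manifolds. We study these questions for the fractional Laplacian.

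Let $H_\alpha=(-\Delta)^{\alpha/2}$ and $H_V=H_\alpha+V$, with heat kernels $p_t(x-y)$ and $p_t^V(x,y)$. All potentials are real and belong to $L^1\cap L^\infty(\Rd)$. As in \cite{BY,AB}, the trace means the integral over the diagonal, and we put
\[
\calT(t)=\frac{Tr(e^{-tH_V}-e^{-tH_\alpha})}{p_t(0)}=\frac1{p_t(0)}\int_{\Rd}\bigl(p_t^V(x,x)-p_t(0)\bigr)dx .
\]
For $\alpha=2$ and $V\in\calS(\Rd)$, the result of \cite{BS} is the complete expansion
\begin{equation}\label{eq:BS}
\calT(t)\sim-t\int V+\sum_{j\geq2}\sum_{n\geq0}(-1)^{n+j}C^{(2)}_{n,j}(V)\,t^{j+n},\qquad\tgo ,
\end{equation}
where $C^{(2)}_{n,j}(V)$ has degree $j$ in $V$ and contains $2n$ derivatives. For $0<\alpha<2$, Ba\~nuelos and Y{\i}ld{\i}r{\i}m Yolcu \cite{BY} obtained two terms for H\"older potentials. The strongest result we know of is due to Acu\~na Valverde \cite[Theorem 1.1]{A}. If $V\in\calS(\Rd)$, $J\geq2$ and $2\leq 2M<d+\alpha$, then
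\begin{equation}\label{eq:A}
\calT(t)=-t\int V+\sum_{j=2}^J\sum_{n=0}^{M-1}(-1)^{n+j}C^{(\alpha)}_{n,j}(V)\,t^{j+\frac{2n}\alpha}+\calO\bigl(t^{\min\{J+1,\,2+\frac{2M}\alpha\}}\bigr),
\end{equation}
and these coefficients tend to $C_{n,j}^{(2)}(V)$ as $\alpha\uparrow2$. For $d\leq3$ and $M\leq2$, the condition on $M$ is relaxed to $2M<d+2\alpha$ in \cite[\S7]{A}. In every case the expansion stops before the order $t^{4+d/\alpha}$. The $C^{(\alpha)}_{n,j}(V)$ are defined through moments of a stable subordinator, recalled in \eqref{eq:C}, which are left unevaluated for $n\geq1$; see also the discussion in \cite[\S1]{AB}. It is asked in \cite[\S1]{A} whether \eqref{eq:A} holds for all $d$ and $M$.

We show that it does not, and we find the expansion that replaces it. To state the result, put $\beta=\alpha/2$ and
\[
\Sigma=\{2n:\ n=0,1,2,\dots\}\cup\{d+l\alpha:\ l=2,3,\dots\}.
\]
A number is called \emph{resonant} if it belongs to both of these sets. Let $\ell_\sigma(x)=\log(e+x)$ if $\sigma$ is resonant, and $\ell_\sigma(x)=1$ otherwise.

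For $j\geq2$ we write $\gamma=(\gamma_1,\dots,\gamma_{j-1})\in(\Rd)^{j-1}$, always with $\gamma_0=\gamma_j=0$. With $\wh V(\theta)=\int e^{-ix\cdot\theta}V(x)dx$, set
\begin{equation}\label{eq:Lambda}
\Lambda_j[f](V)=\frac1{(2\pi)^{(j-1)d}}\int_{\R^{(j-1)d}}f(\gamma)\prod_{k=1}^j\wh V(\gamma_k-\gamma_{k-1})\,d\gamma .
\end{equation}
When $V\notin\calS(\Rd)$, this denotes the limit over smooth frequency truncations of $V$ constructed in \S\ref{sec:forms}. For multi-indices $\bm,\br\in\mathbb N_0^j$, define $\pi_\bm$ and $c_{\bm,\br}$ by
\begin{gather*}
\Bigl(\sum_{1\leq k<k'\leq j}z_kz_{k'}|\gamma_k-\gamma_{k'}|^2\Bigr)^n=\sum_{|\bm|=2n}\pi_\bm(\gamma)z^\bm,\\
c_{\bm,\br}=\prod_{k=1}^jc_{m_k,r_k},\qquad c_{m,r}=\frac{d^m}{dz^m}\bigl(1-(1-z)^\beta\bigr)^r\Big|_{z=0}.
\end{gather*}
The symbol $\sum_{\bm,\br}$ will denote the finite sum over $|\bm|=2n$, $m_k\leq n$ and $\min\{1,m_k\}\leq r_k\leq m_k$. For all other pairs with $|\bm|=2n$ we have $\pi_\bm c_{\bm,\br}=0$. Finally, let
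\begin{gather*}
x_n=\frac{d-2n}\alpha,\qquad Z=\int_{\Rd}e^{-|\xi|^\alpha}d\xi=\frac{|\Sph|\,\Gamma(d/\alpha)}\alpha,\\
\Psi_l(\xi,\gamma)=\frac{(-1)^l}{j\,(l+j-1)!}\sum_{\bp\in\mathbb N_0^j,\ |\bp|=l}\ \prod_{k=1}^j|\xi-\gamma_k|^{\alpha p_k}.
\end{gather*}
We write $(x)_n=x(x+1)\cdots(x+n-1)$, $d\omega$ for the uniform probability measure on $\Sph$, and $[\eps^m]$ for a Taylor coefficient at $\eps=0$. The finite part $\fp\int$ is the constant term in the expansion of $\int_{|\xi|<r}$ in powers of $r$ and $\log r$ as $r\to\infty$.

\begin{thm}\label{thm:main}
Let $d\geq1$, $0<\alpha<2$ and $s\geq0$. Suppose that $V\in L^1\cap L^\infty(\Rd)$ and
\begin{equation}\label{eq:hyp}
\int_{\Rd}|\theta|^{2s}\ell_{2s}(|\theta|)\,|\wh V(\theta)|^2d\theta<\infty .
\end{equation}
(Unless $2s$ is resonant, this says that $V\in H^s$.)
\begin{itemize}
\item[(a)] As $\tgo$,
\begin{equation}\label{eq:main}
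\calT(t)=-t\int V+\!\!\sum_{\substack{j\geq2,\ \sigma\in\Sigma\\ j+\frac\sigma\alpha\leq2+\frac{2s}\alpha}}\!\!(-1)^j\Bigl(A_{\sigma,j}(V)+B_{\sigma,j}(V)\log\frac1t\Bigr)t^{j+\frac\sigma\alpha}+o\bigl(t^{2+\frac{2s}\alpha}\bigr).
\end{equation}
Here $A_{\sigma,j}=\Lambda_j[a_{\sigma,j}]$ and $B_{\sigma,j}=\Lambda_j[b_{\sigma,j}]$, where $a_{\sigma,j}$ and $b_{\sigma,j}$ are continuous functions that do not depend on $V$ or $s$.

\item[(b)] If $\sigma$ is not resonant, then $b_{\sigma,j}=0$ and
\begin{align}
a_{\sigma,j}(\gamma)&=\frac{(-1)^n}{j\,n!\,(d/2)_n\Gamma(d/\alpha)}\sum_{\bm,\br}c_{\bm,\br}\frac{\Gamma(|\br|+x_n)}{(|\br|+j-1)!}\,\pi_\bm(\gamma)&&\text{if }\sigma=2n,\label{eq:local}\\
a_{\sigma,j}(\gamma)&=\frac1Z\,\fp\int_{\Rd}\Psi_l(\xi,\gamma)\,d\xi&&\text{if }\sigma=d+l\alpha.\label{eq:nonlocal}
\end{align}
If $\sigma=2n=d+l\alpha$ is resonant, then $a_{\sigma,j}$ is given by \eqref{eq:resonant} below, and
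\begin{equation}\label{eq:log}
b_{\sigma,j}(\gamma)=\frac1{\Gamma(d/\alpha)}\,[\eps^{2n}]\int_{\Sph}\Psi_l(\omega,\eps\gamma)\,d\omega .
\end{equation}

\item[(c)] If $V\in\calS(\Rd)$, then for all $j\geq2$, $n\geq0$ and $l\geq2$,
\[
\lim_{\alpha\uparrow2}A_{2n,j}(V)=(-1)^nC^{(2)}_{n,j}(V),\qquad\lim_{\alpha\uparrow2}A_{d+l\alpha,j}(V)=0 .
\]
\end{itemize}
\end{thm}

For $V\in\calS(\Rd)$ the number $s$ is arbitrary. Thus \eqref{eq:main} is a complete asymptotic expansion, and by (c) it tends term by term to \eqref{eq:BS}. Resonant numbers exist exactly when $\alpha$ is rational and either $d$ is even or the reduced numerator of $\alpha$ is odd. The next theorem decides when they produce logarithms.

\begin{thm}\label{thm:log}
Consider the complete expansion of $\calT(t)$ for $V\in\calS(\Rd)$.
\begin{itemize}
\item[(i)] If there is no resonant number, or if $d=\alpha=1$, it has no logarithmic term.
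\item[(ii)] If $\alpha=1$ and $d\geq3$ is odd, all the $B_{\sigma,2}$ vanish, but the coefficient of $t^{d+6}\log(1/t)$ is nonzero for some $V$.
\item[(iii)] In all other cases $B_{\sigma,2}(V)\neq0$ for every resonant $\sigma$ and every $V\neq0$, and the expansion has a nonzero logarithmic term for every $V\neq0$.
\end{itemize}
\end{thm}

The number of derivatives in Theorem \ref{thm:main} cannot be lowered, in the following sense.

\begin{thm}\label{thm:sharp}
Let $0<\sigma\in\Sigma$. Assume that $b_{\sigma,2}\not\equiv0$ if $\sigma$ is resonant, and that $a_{\sigma,2}\not\equiv0$ if it is not. Let $V\in L^1\cap L^\infty$ belong to $H^s$ for all $s<\sigma/2$. Let $\mathcal R(t)$ be obtained from $\calT(t)$ by subtracting all the terms of \eqref{eq:main} with $s=\sigma/2$, except the term indexed by $(\sigma,2)$. Then
\[
\mathcal R(t)=\calO\bigl(t^{2+\sigma/\alpha}\ell_\sigma(1/t)\bigr)\text{ as }\tgo\quad\Longleftrightarrow\quad V\in H^{\sigma/2}.
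\]
\end{thm}

The regularity assumed beforehand ensures that the subtracted coefficients are defined. The assumption on $\sigma$ holds whenever $\sigma\leq d+2\alpha$ (see \S\ref{sec:coeff}), and for every resonant $\sigma$ unless $\alpha=1$ and $d$ is odd.

We can now answer the question of \cite{A} and evaluate the constants that appear there.

\begin{cor}\label{cor:main}
Let $V\in\calS(\Rd)$, $V\neq0$.
\begin{itemize}
\item[(i)] The moments defining $C^{(\alpha)}_{n,j}(V)$ are finite if and only if $2n<d+2\alpha$, and then $C^{(\alpha)}_{n,j}=(-1)^nA_{2n,j}$. Formula \eqref{eq:A} holds for all $J\geq2$ if and only if $2M<d+2\alpha$.
\item[(ii)] If $d+2\alpha\notin2\mathbb Z$, the term of \eqref{eq:main} indexed by $(d+2\alpha,2)$ is
\[
\frac{\alpha\,\Gamma(\frac d2)\,\Gamma(\frac{d+\alpha}2)^2}{24\,\Gamma(\frac d\alpha)\,\Gamma(d+\alpha)\,\Gamma(-\frac\alpha2)^2}\ \Gamma\Bigl(-\frac d2-\alpha\Bigr)\,t^{4+\frac d\alpha}\,\bigl\|(-\Delta)^{\frac{d+2\alpha}4}V\bigr\|_2^2 .
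\]
If $d+2\alpha=2n$, its logarithmic part is the same expression with $\Gamma(-\frac d2-\alpha)$ replaced by $\frac{2(-1)^n}{\alpha\,n!}\log\frac1t$.
\item[(iii)] We have $A_{0,j}(V)=\frac1{j!}\int V^j$. If $2$, respectively $4$, is not resonant, then
\begin{align*}
A_{2,j}(V)&=-\frac{\mathcal L_{d,\alpha}}{(j-2)!}\int V^{j-2}|\nabla V|^2,&\mathcal L_{d,\alpha}&=\frac{\alpha^2\,\Gamma(2+\frac{d-2}\alpha)}{24\,d\,\Gamma(\frac d\alpha)},\\
A_{4,2}(V)&=\mathcal N_{d,\alpha}\int|\Delta V|^2,&\mathcal N_{d,\alpha}&=\frac{\alpha^2(d^2+2d+\alpha^2-4)\Gamma(2+\frac{d-4}\alpha)}{480\,d(d+2)\,\Gamma(\frac d\alpha)}.
\end{align*}
\end{itemize}
\end{cor}

In particular, the constant $\mathcal M_{d,\alpha}$ of \cite{A} equals $\mathcal L_{d,\alpha}$. At $\alpha=2$ these formulas give the classical values $1/12$ and $1/120$.

The presence of local, non-local and logarithmic terms is familiar for classical elliptic pseudodifferential operators on closed manifolds; see Duistermaat and Guillemin \cite{DG} and Gilkey and Grubb \cite{GG}. Formulas \eqref{eq:nonlocal} and \eqref{eq:log} are analogues of the canonical trace of Kontsevich and Vishik \cite{KV} and of the Wodzicki residue, and the splitting used in \S\ref{sec:mult} comes from that theory. Powers of Laplace type operators are treated by B\"ar and Moroianu \cite{BM} and by Anghel \cite{An}. There logarithms occur only in odd dimensions, in contrast with Theorem \ref{thm:log}. Fahrenwaldt \cite{Fa} treats generators of subordinate Brownian motions on $\Rd$. Those works rely on smooth symbols. To reach potentials of finite regularity, we carry out the expansion in a Wiener algebra and combine it with a standard paraproduct decomposition. This takes the place of the Gagliardo--Nirenberg--Moser inequalities used in \cite{SZ}. The Fourier representation of \S\ref{sec:fourier} goes back to \cite{BS}, and the use of subordinators in \S\ref{sec:sub} is taken from \cite{A}.

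In \S\ref{sec:fourier} we write the trace as a series of multilinear forms. In \S\ref{sec:sub} we evaluate the moments of subordinators. The multipliers of the forms are expanded in \S\ref{sec:mult}, and the forms are estimated in \S\ref{sec:forms}. Theorem \ref{thm:main} is proved in \S\ref{sec:proof}. In \S\ref{sec:coeff} we compute coefficients, which we use in \S\ref{sec:proofs} to prove Theorems \ref{thm:log} and \ref{thm:sharp} and in \S\ref{sec:cor} to prove Corollary \ref{cor:main}. Examples are given in \S\ref{sec:examples}.

\section{Fourier representation of the heat trace.}\label{sec:fourier}

From now on $h=t^{1/\alpha}$. Let $\Omega_j=\{w\in(0,1)^j:\sum w_k=1\}$. For a function $f$ on $\Omega_j$ put
\[
\langle f\rangle=\frac1j\int_{\Omega_j}f(w)\,dw_1\cdots dw_{j-1}.
\]
Dirichlet's integral gives
\begin{equation}\label{eq:dirichlet}
\langle w^\br\rangle=\frac{\br!}{j\,(|\br|+j-1)!}.
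\end{equation}
Define
\[
\psi(\xi,\gamma,w)=\sum_{k=1}^jw_k|\xi-\gamma_k|^\alpha,\quad F(\gamma,w)=\frac1Z\int_{\Rd}e^{-\psi(\xi,\gamma,w)}d\xi,\quad F_j(\gamma)=\langle F(\gamma,\cdot)\rangle .
\]
H\"older's inequality gives $0<F\leq1$, and a dilation gives
\begin{equation}\label{eq:Fscale}
F(h\gamma,w)=\frac{h^d}Z\int_{\Rd}e^{-t\psi(\xi,\gamma,w)}d\xi .
\end{equation}

\begin{lem}\label{lem:series}
For $V\in L^1\cap L^\infty$ we have $\calT(t)=-t\int V+\sum_{j\geq2}(-t)^jT_j(t;V)$, where
\[
|T_j(t;V)|\leq\|V\|_1\|V\|_\infty^{j-1}/j!
\]
and $T_j(t;\cdot)$ is continuous in the norm of $L^j$. If also $\wh V\in L^1$, then $T_j(t;V)=\Lambda_j[F_j(h\,\cdot)](V)$.
\end{lem}

\begin{proof}
As in \cite{BY}, expand $p^V_t(x,x)$ in the Duhamel series, with times $0<s_1<\dots<s_j<t$, and integrate in $x$ using the Chapman--Kolmogorov equation. Put $tw_k=s_{k+1}-s_k$ for $k<j$ and $tw_j=t-s_j+s_1$. The remaining variable $s_1/t$ ranges over $(0,w_j)$. The $j$-th term is therefore
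\[
(-t)^j\int_{\Omega_j}w_j\,I(w)\,dw,\qquad I(w)=\int_{\R^{jd}}\prod_{k=1}^jV(y_k)\,p_{tw_k}(y_k-y_{k+1})\,dy,
\]
where $y_{j+1}=y_1$. Since $I$ is invariant under cyclic permutations of $w$, the factor $w_j$ may be replaced by $1/j$. Thus $T_j=\langle I\rangle/p_t(0)$. The function $p_t(0)^{-1}\prod_kp_{tw_k}(y_k-y_{k+1})$ is a probability density in the variables $y_k-y_j$, $k<j$. H\"older's inequality in $y_j$ now gives the bound and the continuity. Applied to $|V|$, the bound also justifies the integration term by term.

By Fourier inversion for each $p_{tw_k}$, with $\xi_0=\xi_j$,
\[
I(w)=(2\pi)^{-jd}\int_{\R^{jd}}e^{-t\sum_kw_k|\xi_k|^\alpha}\prod_{k=1}^j\wh V(\xi_{k-1}-\xi_k)\,d\xi_1\cdots d\xi_j .
\]
Substitute $\xi_k=\xi-\gamma_k$, and use \eqref{eq:Fscale} and $p_t(0)=(2\pi)^{-d}Zh^{-d}$.
\end{proof}

\section{Moments of subordinators.}\label{sec:sub}

Fix $w\in\Omega_j$. Let $S_1,\dots,S_j$ be independent positive random variables with $E[e^{-uS_k}]=e^{-w_ku^\beta}$, and let $S=\sum S_k$. Then $S_k$ has the law of $w_k^{1/\beta}S$. We use two standard facts, for which see \cite[\S2]{A} and \cite[XIII.6]{Fe}:
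\begin{equation}\label{eq:stable}
E[S^\eta]=\frac{\Gamma(1-\eta/\beta)}{\Gamma(1-\eta)}\quad(\eta<\beta),\qquad\lim_{x\to\infty}x^\beta P(S>x)=\frac1{\Gamma(1-\beta)}.
\end{equation}
Put
\[
L=L(\gamma)=\frac1S\sum_{k<k'}S_kS_{k'}|\gamma_k-\gamma_{k'}|^2,\qquad\tilde E[X]=\frac{E[S^{-d/2}X]}{E[S^{-d/2}]}.
\]
We have $e^{-\psi}=E[\exp(-\sum S_k|\xi-\gamma_k|^2)]$ and $\sum S_k|\xi-\gamma_k|^2=S|\xi-\bar\gamma|^2+L$, where $\bar\gamma=S^{-1}\sum S_k\gamma_k$. Integration in $\xi$ gives the identity of \cite[\S5]{A},
\begin{equation}\label{eq:sub}
F(h\gamma,w)=\tilde E\bigl[e^{-h^2L(\gamma)}\bigr].
\end{equation}

\begin{lem}\label{lem:moments}
Let $\gamma\neq0$ and $p\geq0$. Then $\tilde E[L^p]<\infty$ if and only if $2p<d+2\alpha$. For integers $n\geq0$ in this range, $\tilde E[L^n]/n!$ equals
\begin{equation}\label{eq:Mn}
M_n(\gamma,w):=\frac1{n!\,(d/2)_n\Gamma(d/\alpha)}\sum_{\bm,\br}c_{\bm,\br}\,\Gamma(|\br|+x_n)\,\pi_\bm(\gamma)\frac{w^\br}{\br!}.
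\end{equation}
\end{lem}

\begin{proof}
The sufficiency is the argument of \cite[\S7]{A}. If $p\leq d/2$, use $L\leq CS$. If $p>d/2$, the inequality $S\geq(S_kS_{k'})^{1/2}$ gives
\[
S^{-d/2}L^p\leq C\sum_{k<k'}(S_kS_{k'})^{p/2-d/4},
\]
which is integrable when $p/2-d/4<\beta$.

For the necessity, choose $k$ with $\gamma_k\neq\gamma_j$. Consider the disjoint events on which $S_k,S_j\in(2^i,2^{i+1}]$ and all the other variables are at most $2^i$. By \eqref{eq:stable}, the $i$-th event has probability at least $c2^{-i\alpha}$ for large $i$. On it, $S^{-d/2}L^p\geq c2^{i(p-d/2)}$. The resulting series diverges when $p-d/2\geq\alpha$.

To compute the moments, differentiate
\[
E[e^{-u(1-z)S_k}]=e^{-w_ku^\beta}\exp\bigl(w_ku^\beta(1-(1-z)^\beta)\bigr)
\]
$m$ times at $z=0$. This gives $E[S_k^me^{-uS_k}]=u^{-m}e^{-w_ku^\beta}\sum_rc_{m,r}(w_ku^\beta)^r/r!$. Now insert $S^{-a}=\Gamma(a)^{-1}\int_0^\infty u^{a-1}e^{-uS}du$ with $a=n+d/2$ in $S^{-d/2}L^n=S^{-a}\sum_\bm\pi_\bm\prod_kS_k^{m_k}$. All terms are nonnegative, and we obtain
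\[
E[S^{-d/2}L^n]=\frac1{\Gamma(n+d/2)}\sum_{\bm,\br}c_{\bm,\br}\pi_\bm\frac{w^\br}{\br!}\int_0^\infty u^{\frac d2-n+\beta|\br|-1}e^{-u^\beta}du .
\]
If $n\geq1$, at least two entries of $\bm$ are nonzero, so $|\br|\geq2$ and $|\br|+x_n>0$. The integral equals $\Gamma(|\br|+x_n)/\beta$, and $E[S^{-d/2}]=\Gamma(d/\alpha)/(\beta\Gamma(d/2))$.
\end{proof}

Since $|\br|\geq2$ when $n\geq1$, formula \eqref{eq:Mn} defines $M_n$ whenever $2n$ is not resonant, even if the moment is infinite. We use it in this sense below.

\section{Expansion of the multipliers in a Wiener algebra.}\label{sec:mult}

Let $K=\{\gamma:\max_k|\gamma_k|\leq j\}$. Let $\calA$ be the space of restrictions to $K$ of Fourier transforms of finite complex measures on $\R^{(j-1)d}$. The norm $\|f\|_\calA$ is the infimum of the total variations of the measures that represent $f$. As a quotient of the measure algebra, $\calA$ is a commutative Banach algebra with unit. It contains the polynomials, the functions $e^{iy\cdot\gamma}$ have norm one, and $\sup_K|f|\leq\|f\|_\calA$. All estimates in this section are uniform in $w$.

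We first view $\psi$ as an element of $\calA$. For $\xi$ in a bounded set,
\[
\|1-\cos((\xi-\gamma_k)\cdot y)\|_\calA\leq C\min\{1,|y|^2\},
\]
where for $|y|\leq1$ we use the power series of the cosine. Since $|\eta|^\alpha=c\int(1-\cos(\eta\cdot y))|y|^{-d-\alpha}dy$, it follows that $(\xi,w)\mapsto\psi(\xi,\cdot,w)$ is continuous from $\Rd\times\overline{\Omega}_j$ to $\calA$.

For large $\xi$, choose $\rho>0$, independent of $\alpha$, such that $\|\eps^2|\gamma_k|^2-2\eps\,\omega\cdot\gamma_k\|_\calA\leq1/2$ for all $k$, all $\omega\in\Sph$ and all complex $|\eps|\leq2/\rho$. The binomial series defines
\[
u(\eps,\omega)=\sum_{k=1}^jw_k\bigl(1-2\eps\,\omega\cdot\gamma_k+\eps^2|\gamma_k|^2\bigr)^\beta\in\calA .
\]
This is holomorphic in $\eps$, and $\|u-1\|_\calA\leq1-2^{-\beta}\leq1/2$. Hence $\|e^{-\tau u}\|_\calA\leq e^{-\tau/2}$ for $\tau\geq0$. Also $\psi(r\omega,\cdot,w)=r^\alpha u(1/r,\omega)$ for $r\geq\rho$. In particular, \eqref{eq:Fscale} converges as an $\calA$-valued integral and is continuous in $w$.

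Since $u(-\eps,-\omega)=u(\eps,\omega)$ and $u(0,\omega)=1$, we can write
\[
\Phi(\tau,\eps):=\int_{\Sph}e^{-\tau u}d\omega=\sum_{n\geq0}\Phi_n(\tau)\eps^{2n},\qquad\Phi_n(\tau)=e^{-\tau}\sum_{m=0}^{2n}q_{n,m}\tau^m=\sum_{l\geq0}\varphi_{n,l}\tau^l .
\]
The coefficients
\begin{equation}\label{eq:q}
q_{n,m}=\frac{(-1)^m}{m!}[\eps^{2n}]\int_{\Sph}(u-1)^md\omega,\qquad\varphi_{n,l}=\frac{(-1)^l}{l!}[\eps^{2n}]\int_{\Sph}u^ld\omega
\end{equation}
are polynomials in $(\beta,\gamma,w)$. The Mellin transform of $\Phi_n$ is $G_n(x)=\sum_mq_{n,m}\Gamma(x+m)$. For $y>0$,
\begin{equation}\label{eq:mellin}
\int_y^\infty\Phi_n(\tau)\tau^{x-1}d\tau=G_n(x)-\sum_{l\geq0}\varphi_{n,l}\frac{y^{x+l}}{x+l}.
\end{equation}
This is clear for $x>0$ and extends meromorphically. The left side is entire in $x$, so $G_n$ has residue $\varphi_{n,l}$ at $x=-l$. We define three families of functions of $(\gamma,w)$:
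\begin{itemize}
\item $\Gamma(d/\alpha)P_n$ is the constant term of the Laurent series of $G_n$ at $x_n$;
\item $Q_l=\frac{(-1)^l}{l!\,Z}\fp\int_{\Rd}\psi^l\,d\xi$;
\item $R_l=\varphi_{n,l}/\Gamma(d/\alpha)$ if $d+l\alpha=2n$ for some integer $n$, and $R_l=0$ otherwise.
\end{itemize}
For $r\geq\rho$ we have $\frac{(-1)^l}{l!}\int\psi(r\omega)^ld\omega=\sum_n\varphi_{n,l}r^{l\alpha-2n}$, with geometric convergence in $\calA$. Since $|\Sph|/Z=\alpha/\Gamma(d/\alpha)$, integration in $r$ gives
\begin{equation}\label{eq:Q}
Q_l=\frac{(-1)^l}{l!\,Z}\int_{|\xi|<\rho}\psi^ld\xi-\frac1{\Gamma(d/\alpha)}\sum_{n:\ x_n+l\neq0}\varphi_{n,l}\frac{\rho^{\alpha(x_n+l)}}{x_n+l}-\alpha R_l\log\rho .
\end{equation}
Thus $P_n$, $Q_l$ and $R_l$ are continuous functions from $\overline\Omega_j$ to $\calA$.

\begin{prop}\label{prop:exp}
For every $\sigma_0\geq0$ there are $C,\delta>0$ such that, for $0<h\leq1$,
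\[
\Bigl\|F(h\,\cdot,w)-\sum_{2n\leq\sigma_0}h^{2n}P_n-\sum_{\substack{l\geq0\\ d+l\alpha\leq\sigma_0}}h^{d+l\alpha}\Bigl(Q_l+R_l\log\frac1t\Bigr)\Bigr\|_\calA\leq Ch^{\sigma_0+\delta}.
\]
\end{prop}

\begin{proof}
Choose positive integers $l_0,n_0$ with $\sigma_0<d+l_0\alpha<2n_0$, and put $\Phi^*=\Phi-\sum_{n<n_0}\Phi_n\eps^{2n}$. Cauchy's estimates on the circle $|\eps|=2/\rho$ give
\begin{equation}\label{eq:cauchy}
\|\partial_\tau^l\Phi^*(\tau,1/r)\|_\calA\leq C_l\,r^{-2n_0},\qquad\tau\geq0,\ r\geq\rho .
\end{equation}
Split \eqref{eq:Fscale} at $|\xi|=\rho$, and substitute $\tau=tr^\alpha$ in the terms that contain $\Phi_n$. The result is
\begin{equation}\label{eq:split}
F(h\,\cdot,w)=h^dU(t)+\sum_{n<n_0}\frac{h^{2n}}{\Gamma(d/\alpha)}\int_{t\rho^\alpha}^\infty\Phi_n(\tau)\tau^{x_n-1}d\tau,
\end{equation}
where
\[
U(t)=\frac1Z\int_{|\xi|<\rho}e^{-t\psi}d\xi+\frac\alpha{\Gamma(d/\alpha)}\int_\rho^\infty\Phi^*(tr^\alpha,1/r)\,r^{d-1}dr .
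\]
By \eqref{eq:cauchy} and $d+l_0\alpha<2n_0$, the function $U$ belongs to $C^{l_0}([0,1];\calA)$. For $l<l_0$, its $l$-th Taylor coefficient at $0$ consists of the first term of \eqref{eq:Q} together with the terms $n\geq n_0$ of the sum there.

Next take the constant Laurent term of \eqref{eq:mellin} at $x=x_n$, with $y=t\rho^\alpha$, and use $h^{2n}t^{x_n}=h^d$. The $n$-th summand in \eqref{eq:split} becomes
\[
h^{2n}P_n-\frac{h^d}{\Gamma(d/\alpha)}\sum_{l:\ x_n+l\neq0}\varphi_{n,l}\frac{\rho^{\alpha(x_n+l)}}{x_n+l}\,t^l+h^d\sum_{l:\ x_n+l=0}R_l\,t^l\Bigl(\log\frac1t-\alpha\log\rho\Bigr),
\]
where the power series in $t$ is entire. These summands supply the remaining terms of \eqref{eq:Q}. We obtain the expansion with all the terms $n<n_0$ and $l<l_0$, and with error $\calO(h^{d+l_0\alpha}\log(e/h))$. Dropping the terms of exponent greater than $\sigma_0$ completes the proof.
\end{proof}

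The same proof works with any dilate of $K$, so the expansion holds pointwise for every $\gamma$. It contains the exponents $d$ and $d+\alpha$, which need not lie in $\Sigma$. We now remove them and identify the local coefficients.

\begin{lem}\label{lem:ident}
After equal powers are collected, the expansion of Proposition \ref{prop:exp} takes the form $\sum_{\sigma\in\Sigma}h^\sigma(a_\sigma+b_\sigma\log\frac1t)$. If $\sigma$ is not resonant, then $b_\sigma=0$, and $a_\sigma$ equals $(-1)^nM_n$ for $\sigma=2n$ and $Q_l$ for $\sigma=d+l\alpha$. If $\sigma=2n=d+l\alpha$ is resonant, then $a_\sigma=P_n+Q_l$ and $b_\sigma=R_l$.
\end{lem}

\begin{proof}
For $y,p\geq0$ we have $|e^{-y}-\sum_{n\leq p}(-y)^n/n!|\leq C_py^p$. By \eqref{eq:sub} and Lemma \ref{lem:moments},
\[
F(h\gamma,w)=\sum_{n\leq p}(-1)^nM_nh^{2n}+\calO(h^{2p})\qquad\text{whenever }2p<d+2\alpha .
\]
By uniqueness of asymptotic expansions, this settles all exponents below $d+2\alpha$.

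It remains to show that $P_n=(-1)^nM_n$ when $2n>d+2\alpha$ is not resonant. Fix $\gamma$ and $w$, and regard the $\gamma_k$ as vectors in $\R^D$ for $D\geq d$. If $D>2n$, the first part of the proof gives $P_n=(-1)^nM_n$ in dimension $D$. With $x=(D-2n)/\alpha$, after multiplication by $\Gamma(D/\alpha)/\Gamma(x)$, this reads
\begin{equation}\label{eq:rational}
\sum_mq^{(D)}_{n,m}\,(x)_m=\frac{(-1)^n}{n!\,(D/2)_n}\sum_{\bm,\br}c_{\bm,\br}\,(x)_{|\br|}\,\pi_\bm\frac{w^\br}{\br!}.
\end{equation}
By \eqref{eq:q}, $q^{(D)}_{n,m}$ is the mean over $\mathbb S^{D-1}$ of a fixed polynomial in $\omega_1,\dots,\omega_d$. A monomial of odd degree has mean zero. The mean of a monomial of degree $2i$ is its standard Gaussian mean divided by $2^i(D/2)_i$. Hence both sides of \eqref{eq:rational} are rational functions of $D$ without poles in $D>0$. They agree at all large integers, and therefore at $D=d$. Since $\Gamma(x_n)$ is finite in the present case, we may multiply by $\Gamma(x_n)/\Gamma(d/\alpha)$ to conclude.
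\end{proof}

We define $a_{\sigma,j}=\langle a_\sigma\rangle$ and $b_{\sigma,j}=\langle b_\sigma\rangle$. In particular,
\begin{equation}\label{eq:resonant}
a_{\sigma,j}=\langle P_n\rangle+\frac1Z\,\fp\int_{\Rd}\Psi_l(\xi,\cdot)\,d\xi\qquad\text{if }\sigma=2n=d+l\alpha\text{ is resonant},
\end{equation}
because $\frac{(-1)^l}{l!}\langle\psi^l\rangle=\Psi_l$ by \eqref{eq:dirichlet}. Expanding $F_j(h\lambda\gamma)$ in two ways, we find for $\lambda>0$ that
\begin{equation}\label{eq:homog}
a_{\sigma,j}(\lambda\gamma)=\lambda^\sigma\bigl(a_{\sigma,j}(\gamma)-\alpha\,b_{\sigma,j}(\gamma)\log\lambda\bigr),\qquad b_{\sigma,j}(\lambda\gamma)=\lambda^\sigma b_{\sigma,j}(\gamma).
\end{equation}

\section{Bounds for the multilinear forms.}\label{sec:forms}

Fix an even function $\chi\in C_c^\infty(\Rd)$ with $0\leq\chi\leq1$, equal to $1$ on $|\theta|\leq1/2$ and supported in $|\theta|\leq1$. For $N\in\{1,2,4,\dots\}$ define $V_N$ by $\wh V_N=\chi(\cdot/N)\wh V$. Put
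\[
E_1=\int|\wh V|^2d\theta,\qquad E_N=\int_{N/(8j)\leq|\theta|\leq N}|\wh V|^2d\theta\quad(N\geq2).
\]

\begin{lem}\label{lem:forms}
Let $V\in L^1\cap L^\infty$. Suppose that $f(N\cdot)\in\calA$ for every $N$ and that $\sum_N\|f(N\cdot)\|_\calA E_N<\infty$. Then the limit $\Lambda_j[f](V):=\lim_N\Lambda_j[f](V_N)$ exists, and
\[
|\Lambda_j[f](V)|\leq C\|V\|_\infty^{j-2}\sum_N\|f(N\cdot)\|_\calA E_N,
\]
where $C$ depends only on $d$, $j$ and $\chi$.
\end{lem}

\begin{proof}
Write $\theta_k=\gamma_k-\gamma_{k-1}$, so that $\sum_k\theta_k=0$. Let $\Lambda(W_1,\dots,W_j)$ be the integral \eqref{eq:Lambda} with $\wh W_k(\theta_k)$ as its $k$-th factor.

Suppose that $W_k\in L^1$ and that $\wh W_k$ is supported in $|\theta|\leq N$ for each $k$. Then only $\gamma\in NK$ contributes. If $f(\gamma)=\exp(i\sum_ky_k\cdot\gamma_k)$, then $\Lambda=\int\prod_kW_k(x+z_k)dx$, where $z_k=y_k+\dots+y_{j-1}$ and $z_j=0$. For general $f$, integrate this identity against a measure that represents $f$ on $NK$. For any $a\neq b$ we get
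\begin{equation}\label{eq:holder}
|\Lambda(W_1,\dots,W_j)|\leq\|f(N\cdot)\|_\calA\|W_a\|_2\|W_b\|_2\prod_{k\neq a,b}\|W_k\|_\infty .
\end{equation}
This bounds $\Lambda_j[f](V_1)$ by the term $N=1$.

For $N\geq2$, the difference $\Lambda_j[f](V_N)-\Lambda_j[f](V_{N/2})$ is a sum of $j$ terms. In each of them one entry is $W_a=V_N-V_{N/2}$, whose frequencies satisfy $N/4\leq|\theta_a|\leq N$, and the other entries are $V_N$ or $V_{N/2}$. Split each of the other entries as $W_k'+W_k''$, where $\wh W_k'=\chi(4j\,\cdot/N)\wh W_k$. The term that contains only the $W_k'$ vanishes, because in it $|\sum_{k\neq a}\theta_k|\leq(j-1)N/(4j)<N/4$. Every other term contains some $W_b''$. We have $\|W_a\|_2^2\leq E_N$ and $\|W''_b\|_2^2\leq E_N$, and all the entries are bounded by $C\|V\|_\infty$. By \eqref{eq:holder}, the difference is at most $C\|V\|_\infty^{j-2}\|f(N\cdot)\|_\calA E_N$. Summing over $N$ proves the lemma.
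\end{proof}

The limit is linear in $f$. By dominated convergence, it agrees with \eqref{eq:Lambda} whenever that integral converges absolutely.

\section{Proof of Theorem \ref{thm:main}.}\label{sec:proof}

{\bf Proof of part (a).} By \eqref{eq:hyp}, $\sum_NN^{2s}\ell_{2s}(N)E_N<\infty$. Hence \eqref{eq:homog} and Lemma \ref{lem:forms} define $A_{\sigma,j}(V)$ and $B_{\sigma,j}(V)$ for all $\sigma\leq2s$ in $\Sigma$.

Since $L$ is a nonnegative quadratic form in $\gamma$, \eqref{eq:sub} shows that $j!F_j$ is the characteristic function of a mixture of Gaussian laws. Thus $\|F_j(\lambda\,\cdot)\|_\calA\leq1$ for all $\lambda>0$. Since $V_N\to V$ in $L^j$, Lemma \ref{lem:series} gives $T_j(t;V)=\Lambda_j[F_j(h\,\cdot)](V)$. Put
\[
f=F_j-\sum_{\sigma\in\Sigma,\ \sigma\leq2s}a_{\sigma,j}.
\]
By \eqref{eq:homog} we have $a_{\sigma,j}(h\gamma)=h^\sigma(a_{\sigma,j}(\gamma)+b_{\sigma,j}(\gamma)\log\frac1t)$. Therefore
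\[
\|f(\lambda\,\cdot)\|_\calA\leq\begin{cases}C\lambda^{2s+\delta},&0<\lambda\leq1,\\ C\lambda^{2s}\ell_{2s}(\lambda),&\lambda\geq1.\end{cases}
\]
The first bound follows from Proposition \ref{prop:exp} and Lemma \ref{lem:ident}. The second follows by estimating each term of $f$ separately. So, for $h\leq1$, the quantity $h^{-2s}\|f(hN\cdot)\|_\calA$ is at most $CN^{2s}\ell_{2s}(N)$, and for fixed $N$ it tends to $0$ with $h$. Lemma \ref{lem:forms} and dominated convergence give $\Lambda_j[f(h\,\cdot)](V)=o(h^{2s})$. That is,
\begin{equation}\label{eq:Tj}
T_j(t;V)=\sum_{\sigma\in\Sigma,\ \sigma\leq2s}\Bigl(A_{\sigma,j}(V)+B_{\sigma,j}(V)\log\frac1t\Bigr)t^{\sigma/\alpha}+o(t^{2s/\alpha}).
\end{equation}
Insert this in the series of Lemma \ref{lem:series} for $2\leq j\leq2+2s/\alpha$. The rest of the series is $o(t^{2+2s/\alpha})$ by the bound in that lemma, and so are the terms with $j+\sigma/\alpha>2+2s/\alpha$. This proves \eqref{eq:main}.

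\medskip
{\bf Proof of part (b).} Average the formulas of Lemma \ref{lem:ident} over $w$. Formula \eqref{eq:local} follows from \eqref{eq:Mn} and \eqref{eq:dirichlet}. Formulas \eqref{eq:nonlocal} and \eqref{eq:log} follow from $\frac{(-1)^l}{l!}\langle\psi^l\rangle=\Psi_l$, from \eqref{eq:q}, and from the identity $u(\eps,\omega)=\psi(\omega,\eps\gamma,w)$ for small real $\eps$.

\medskip
{\bf Proof of part (c).} For fixed $n$ and $l$, neither $2n$ nor $d+l\alpha$ is resonant when $\alpha<2$ is close to $2$. Let $L_2=\sum_{k<k'}w_kw_{k'}|\gamma_k-\gamma_{k'}|^2$. For $\alpha=2$ we have $F(h\gamma,w)=e^{-h^2L_2}$, so the coefficients in \eqref{eq:BS} are $C^{(2)}_{n,j}=\Lambda_j[\langle L_2^n\rangle/n!]$. By homogeneity and dominated convergence, it suffices to show that $M_n\to L_2^n/n!$ and $Q_l\to0$ uniformly on $K\times\Omega_j$.

We have $M_0=1$, so let $n\geq1$. Each $c_{m,r}$ is a polynomial in $\beta$ whose value at $\beta=1$ is $m!$ if $r=m$ and $0$ otherwise. The terms of \eqref{eq:Mn} with $\br=\bm$ therefore converge to $\sum_\bm\pi_\bm w^\bm/n!=L_2^n/n!$. Suppose that $r_k<m_k$ for exactly one $k$. Then $|\br|\geq2n-m_k\geq n$, so $\Gamma(|\br|+x_n)$ stays bounded, while $c_{\bm,\br}\to0$. If $r_k<m_k$ for at least two $k$, then $c_{\bm,\br}$ has a zero of order at least two at $\alpha=2$, while $\Gamma(|\br|+x_n)$ has at most a simple pole. Hence $M_n\to L_2^n/n!$.

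For $Q_l$, note that \eqref{eq:Q} and Proposition \ref{prop:exp} also hold at $\alpha=2$, where $\psi$ is a polynomial. There $Q_l=R_l=0$ for all $l\geq0$, and hence $P_n=(-L_2)^n/n!$. The series in \eqref{eq:Q} converges geometrically, uniformly for $\alpha$ near $2$. If $d$ is odd, each term of \eqref{eq:Q} is continuous at $\alpha=2$, so $Q_l\to0$.

If $d$ is even, the only exception is the term $n=l+d/2$, which is absent at $\alpha=2$. We must show that $\varphi_{n,l}/(x_n+l)\to0$. The function $G_n(x)-\varphi_{n,l}/(x+l)$ is jointly continuous in $(x,\alpha)$ near $(-l,2)$, and its value at that point is $\Gamma(d/2)(-L_2)^n/n!$. On the other hand, $2n>d+2\alpha$, so the proof of Lemma \ref{lem:ident} gives $G_n(x_n)=\Gamma(d/\alpha)(-1)^nM_n$. We have just seen that this tends to the same value. The claim follows by subtraction. \qed

\section{Computation of coefficients.}\label{sec:coeff}

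Let $V\in\calS(\Rd)$. Formula \eqref{eq:local} with $n=0$ gives $a_{0,j}=1/j!$. For $n=1$ we have $\br=\bm$ and $c_{\bm,\br}=\beta^2$. Hence, if $2$ is not resonant,
\[
a_{2,j}(\gamma)=-\frac{\alpha^2\,\Gamma(2+x_1)}{2d\,j\,(j+1)!\,\Gamma(d/\alpha)}\sum_{k<k'}|\gamma_k-\gamma_{k'}|^2 .
\]
If $k'-k=i$, then
\[
\Lambda_j[|\gamma_k-\gamma_{k'}|^2](V)=\int\nabla(V^i)\cdot\nabla(V^{j-i})=i(j-i)\int V^{j-2}|\nabla V|^2 .
\]
There are $j-i$ such pairs, and $\sum_{i=1}^{j-1}i(j-i)^2=j^2(j^2-1)/12$. This gives the value of $A_{2,j}$ stated in Corollary \ref{cor:main}(iii).

For $n=j=2$ we have $\bm=(2,2)$, $c_{2,1}=\beta(1-\beta)$ and $c_{2,2}=2\beta^2$. The sum in \eqref{eq:local} is $|\gamma_1|^4$ times
\begin{multline*}
\frac{\beta^2(1-\beta)^2\Gamma(2+x_2)}{3!}+\frac{4\beta^3(1-\beta)\Gamma(3+x_2)}{4!}+\frac{4\beta^4\Gamma(4+x_2)}{5!}\\
=\frac{\beta^2\,\Gamma(2+x_2)}{30}\Bigl(\frac{d(d+2)}4+\beta^2-1\Bigr),
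\end{multline*}
which gives the stated value of $A_{4,2}$.

The non-local and logarithmic coefficients of degree two can also be evaluated. Put
\[
g_p=\frac{\Gamma(d/2+p\beta)}{\Gamma(-p\beta)},\qquad\kappa_l=\frac{(-1)^l\,\alpha\,\Gamma(d/2)}{4\,(l+1)!\,\Gamma(d/\alpha)\,\Gamma(d+l\beta)}\sum_{p=1}^{l-1}g_pg_{l-p}.
\]

\begin{lem}\label{lem:quad}
Let $\sigma=d+l\alpha$ with $l\geq2$. If $\sigma$ is not resonant, then $a_{\sigma,2}(\theta)=\kappa_l\,\Gamma(-\sigma/2)|\theta|^\sigma$. If $\sigma=2n$, then $b_{\sigma,2}(\theta)=\kappa_l\,\frac{2(-1)^n}{\alpha\,n!}|\theta|^\sigma$.
\end{lem}

\begin{proof}
Let $0<|\theta|<\rho$ and $e_n(a)=[\eps^{2n}]\int|\omega-\eps\theta|^ad\omega$. The function
\[
J(a,b)=\int_{|\xi|<\rho}|\xi-\theta|^a|\xi|^bd\xi-|\Sph|\sum_{n\geq0}e_n(a)\frac{\rho^{d+a+b-2n}}{d+a+b-2n}
\]
is meromorphic in $\operatorname{Re}a,\operatorname{Re}b>-d$. For real $a,b$ with $d+a+b\notin2\mathbb N_0$, it equals $\fp\int|\xi-\theta|^a|\xi|^bd\xi$. When $a+b<-d$ this integral converges, and the composition formula for Riesz potentials \cite[Ch.~V, \S1]{St} states that
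\[
J(a,b)=\pi^{d/2}\,\frac{\Gamma(\frac{d+a}2)\,\Gamma(\frac{d+b}2)\,\Gamma(-\frac{d+a+b}2)}{\Gamma(-\frac a2)\,\Gamma(-\frac b2)\,\Gamma(d+\frac{a+b}2)}\,|\theta|^{d+a+b}.
\]
By continuation this holds throughout. Take $a=p\alpha$ and $b=(l-p)\alpha$ in \eqref{eq:nonlocal}. The terms $p=0$ and $p=l$ vanish, and we get the first assertion.

Comparing the residues in $b$ at $d+a+b=2n$, we see that $|\Sph|e_n(a)$ is given by the last display with $\Gamma(-\frac{d+a+b}2)$ replaced by $2(-1)^n/n!$. Since $1/\Gamma(d/\alpha)=|\Sph|/(\alpha Z)$, the second assertion follows from \eqref{eq:log}.
\end{proof}

Observe that $\kappa_2>0$, and that $M_n>0$ for $\gamma\neq0$ and $2n<d+2\alpha$ by Lemma \ref{lem:moments}. Thus the assumption on $\sigma$ in Theorem \ref{thm:sharp} holds for all $\sigma\leq d+2\alpha$.

\begin{lem}\label{lem:nonzero}
Let $d+l\alpha$ be resonant. Then $\kappa_l=0$ if and only if $\alpha=1$ and $d$ is odd.
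\end{lem}

\begin{proof}
For $0\leq p\leq l$ let
\[
W_p=\Gamma(1+p\beta)\,\Gamma(\tfrac d2+p\beta)\,\Gamma(1+(l-p)\beta)\,\Gamma(\tfrac d2+(l-p)\beta).
\]
This sequence is positive and log-convex, hence convex. By the reflection formula, $\kappa_l$ is a nonzero multiple of
\[
X=\sum_{p=1}^{l-1}W_p\sin(\pi p\beta)\sin(\pi(l-p)\beta).
\]
If $d$ is even, then $l\beta\in\mathbb Z$ and $X=\pm\sum W_p\sin^2(\pi p\beta)\neq0$.

If $d$ is odd, then $l\alpha$ is an odd integer and $X=\pm\frac12\sum W_p\sin(\pi p\alpha)$. This vanishes for $\alpha=1$. For $\alpha\neq1$ put
\[
y_p=\frac{\sin(\pi p\alpha)}{\sin(\pi\alpha)},\qquad z_p=\min\{p,l-p\},\qquad v_p=z_p-y_p .
\]
Since $|y_p|\leq p$ and $y_{l-p}=y_p$, we have $v_p\geq0$. Moreover $v_p=0$ for $p=0,1,l-1,l$. Write $\partial^2y_p=y_{p+1}-2y_p+y_{p-1}$, so that $\partial^2y_p=-(2-2\cos\pi\alpha)y_p$. Summation by parts gives
\[
(2-2\cos\pi\alpha)\sum_{p=1}^{l-1}W_py_p=\sum_{p=1}^{l-1}v_p\,\partial^2W_p+\sum_{p=1}^{l-1}W_p\,(-\partial^2z_p).
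\]
The first sum on the right is nonnegative. The second is positive, because $z$ is concave and not affine. Hence $X\neq0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:log} and \ref{thm:sharp}.}\label{sec:proofs}

{\bf Proof of Theorem \ref{thm:log}.} The logarithmic terms have the form $t^{k+d/\alpha}\log\frac1t$ with $k$ an integer. The coefficient of such a term is $\sum(-1)^jB_{d+l\alpha,j}(V)$, summed over $j,l\geq2$ with $j+l=k$ and $d+l\alpha$ resonant.

(i) Only the case $d=\alpha=1$ needs proof. Here $|\omega-\eps\gamma_k|=1-\eps\omega\gamma_k$ for small $\eps$. So $\Psi_l(\omega,\eps\gamma)$ has degree at most $l$ in $\eps$, and its coefficient of order $l+1$ in \eqref{eq:log} is zero.

(iii) The first statement follows from Lemmas \ref{lem:quad} and \ref{lem:nonzero}. If $d+l\alpha$ is the smallest resonant number, the coefficient with $k=l+2$ is $B_{d+l\alpha,2}(V)$ alone.

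(ii) The same lemmas give $B_{\sigma,2}=0$. The number $d+l$ is resonant only for odd $l$, so the coefficient with $k=6$ is $-B_{d+3,3}(V)$.

We first show that the polynomial $b_{d+3,3}$ is not zero. Take a unit vector $e$, put $\gamma_1=ae$ and $\gamma_2=be$ in \eqref{eq:log}, and consider the coefficient of $a^{d+1}b^2$. Only $\bp=(1,1,1)$ and $\bp=(1,2,0)$ can contribute. Let $z=\omega\cdot e$, and let $Y_m$ be the Legendre polynomials. Their generating function and recurrence give
\[
[a^m]\,|\omega-ae|=\frac{Y_{m-2}(z)-Y_m(z)}{2m-1},\qquad m\geq2 .
\]
The coefficient is therefore a nonzero multiple of
\[
\int_{-1}^1\bigl(Y_{d-1}(z)-Y_{d+1}(z)\bigr)\Bigl(\frac{1-z^2}2+1\Bigr)(1-z^2)^{\frac{d-3}2}dz .
\]
The product of the last two factors is a polynomial of exact degree $d-1$. By orthogonality, the integral is not zero.

Now $F_3$ depends only on the congruence class of the unlabelled triangle with vertices $\gamma_1,\gamma_2,\gamma_3$. Hence $F_3$, and with it $b_{d+3,3}$, is a symmetric function of the side lengths $|\theta_1|,|\theta_2|,|\theta_3|$. The trilinear form with multiplier $b_{d+3,3}$ is thus symmetric and nonzero. By polarization, $B_{d+3,3}(V)\neq0$ for some real $V\in\calS(\Rd)$. \qed

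\medskip
{\bf Proof of Theorem \ref{thm:sharp}.} Write $\ell=\ell_\sigma$. Since $F_2$ is radial, we can define a continuous function $g$ on $(0,\infty)$ by
\[
F_2(\theta)-\sum_{\sigma'\in\Sigma,\ \sigma'<\sigma}a_{\sigma',2}(\theta)=|\theta|^\sigma g(|\theta|).
\]
Let $\nu$ be the image of the measure $(2\pi)^{-d}|\theta|^\sigma|\wh V(\theta)|^2d\theta$ under $\theta\mapsto|\theta|$. Then $V\in H^{\sigma/2}$ if and only if $\nu$ is finite. For $j\geq3$, apply \eqref{eq:Tj} with $s\geq0$ and $\sigma-\alpha<2s<\sigma$. This gives
\[
\mathcal R(t)=t^{2+\sigma/\alpha}\bigl(I(h)+o(1)\bigr),\qquad I(h)=\int_0^\infty g(hx)\,d\nu(x).
\]
We must show that $I(h)=\calO(\ell(1/h))$ if and only if $\nu$ is finite.

By \S\ref{sec:mult}, as $x\downarrow0$ we have $g(x)=a_{\sigma,2}(e)+\alpha\,b_{\sigma,2}(e)\log\frac1x+o(1)$, where $|e|=1$. By \eqref{eq:homog}, $g$ decays like a power at infinity. After changing the sign of $g$ if necessary, there are therefore $c,C,\delta,y_0>0$ such that
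\[
c\,\ell(1/x)\leq g(x)\leq C\ell(1/x)\quad(x\leq y_0),\qquad|g(x)|\leq C(y_0/x)^\delta\quad(x\geq y_0).
\]
In particular, $|g(hx)|\leq C'\ell(1/h)\ell(1/x)$. If $\nu$ is finite, then $\ell(1/x)$ is $\nu$-integrable because $\wh V$ is bounded, and the required estimate follows.

For the converse we use the device of P\'olya peaks. The function $m(y)=\nu((0,y])$ is continuous, and the regularity assumed of $V$ gives $m(y)=o(y^\eta)$ as $y\to\infty$ for every $\eta>0$. Fix $\eta\in(0,\delta)$ with $C\eta/(\delta-\eta)\leq c/2$. For $i\geq1$, let $y_i$ maximize $y^{-\eta}m(y)$ on $[i,\infty)$, and put $h_i=y_0/y_i$. Then $m(vy_i)\leq v^\eta m(y_i)$ for $v\geq1$, and so
\[
\int_{y_i}^\infty|g(h_ix)|\,d\nu(x)\leq C\delta\int_1^\infty\bigl(m(vy_i)-m(y_i)\bigr)\frac{dv}{v^{1+\delta}}\leq\frac{C\eta}{\delta-\eta}\,m(y_i)\leq\frac c2\,m(y_i).
\]
Since $\ell\geq1$, it follows that
\[
\frac{I(h_i)}{\ell(1/h_i)}\geq\frac c2\int_0^{y_i}\frac{\ell(1/(h_ix))}{\ell(1/h_i)}\,d\nu(x).
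\]
The integrand tends pointwise to $1$. If the left side is bounded, Fatou's lemma shows that $\nu$ is finite. \qed

\section{Proof of Corollary \ref{cor:main}.}\label{sec:cor}

Part (iii) was proved in \S\ref{sec:coeff}, and part (ii) is Lemma \ref{lem:quad} with $l=2$. We turn to (i). In our notation, the coefficients of \cite{A} are
\begin{equation}\label{eq:C}
C^{(\alpha)}_{n,j}(V)=\frac1{n!}\int_{0<\lambda_j<\dots<\lambda_1<1}\Lambda_j\bigl[\tilde E[L^n]\bigr](V)\,d\lambda ,
\end{equation}
where $w_k=\lambda_k-\lambda_{k+1}$ for $k<j$ and $w_j=1-\lambda_1+\lambda_j$. Indeed, the normalizing constant $\pi^{d/2}/p_1(0)$ used there equals $(2\pi)^d/E[S^{-d/2}]$. The finiteness criterion is Lemma \ref{lem:moments}. When it holds, the integrand in \eqref{eq:C} is invariant under cyclic permutations of $w$, as one sees by permuting the $\theta_k$ cyclically. As in Lemma \ref{lem:series}, the integral in $\lambda$ may then be replaced by $\langle\cdot\rangle$. Hence $C^{(\alpha)}_{n,j}=\Lambda_j[\langle M_n\rangle]=(-1)^nA_{2n,j}$.

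There are three cases for \eqref{eq:A}.

{\bf Case $2M<d+2\alpha$.} Each term of the complete expansion that is missing from \eqref{eq:A} has $j\geq J+1$ or $\sigma\geq2M$, and each logarithmic term has $\sigma>2M$. So \eqref{eq:A} holds.

{\bf Case $2M-2<d+2\alpha\leq2M$.} Take $J+1>4+d/\alpha$. The leading missing term is the one in part (ii). If $d+2\alpha<2M$, it is a nonzero multiple of $t^{4+d/\alpha}$, while the exponent of the error in \eqref{eq:A} exceeds $4+d/\alpha$. If $d+2\alpha=2M$, it is asymptotic to a nonzero multiple of $t^{4+d/\alpha}\log\frac1t$, while that exponent equals $4+d/\alpha$. In both situations \eqref{eq:A} fails.

{\bf Case $2M-2\geq d+2\alpha$.} By Lemma \ref{lem:moments}, $C^{(\alpha)}_{M-1,2}(V)=+\infty$. \qed

\section{Explicit expansions for $\alpha=1$ and $\alpha=1/2$.}\label{sec:examples}

Let $V\in\calS(\Rd)$, and write $\calT_5(t)=\sum_{j=1}^5\frac{(-t)^j}{j!}\int V^j$. The following formulas, valid as $\tgo$, come from Theorems \ref{thm:main} and \ref{thm:log} and Corollary \ref{cor:main}.

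\begin{example}
For $d=1$ and $\alpha=1$ there are no logarithms, and the first non-local term has order $t^5$:
\[
\calT(t)=\calT_5(t)-\frac{t^4}{24}\int|V'|^2+\frac{t^5}{24}\int V|V'|^2+\frac{t^5}{72}\bigl\|(-\Delta)^{3/4}V\bigr\|_2^2+\calO(t^6).
\]
\end{example}

\begin{example}
For $d=2$ and $\alpha=1$ the number $4$ is resonant, and
\[
\calT(t)=\calT_5(t)-\frac{t^4}{48}\int|\nabla V|^2+\frac{t^5}{48}\int V|\nabla V|^2+\frac{t^6\log(1/t)}{768}\int|\Delta V|^2+\calO(t^6).
\]
\end{example}

\begin{example}
For $d=1$ and $\alpha=1/2$, no $M\geq1$ satisfies $2M<d+2\alpha$. Here the first term that contains a derivative already carries a logarithm:
\[
\calT(t)=\calT_5(t)-\frac{t^6\log(1/t)}{96}\int|V'|^2+\calO(t^6).
\]
\end{example}

\end{document}
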